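# Typical sofic entropy is median entropy: a short proof of Shriver's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shriver proved that, for an exponentially concentrated random sofic approximation to a free group, the upper and lower sofic entropies of all invariant measures simultaneously take typical values. We give a one-page proof. Earlier arguments replace the number of microstates by a Lipschitz surrogate. We keep the number itself and use only that, with high probability, a random homomorphism is close to both sides of its median.

## 1. The theorem

### Definitions

The setting is that of [S1]. Let $\Gamma$ be the free group on $r\ge1$ generators, with word length $|g|$, and let $A$ be a finite alphabet. Give $A^\Gamma$ the metric
$$D(y,z)=\sum_{g\in\Gamma}(5r^2)^{-|g|}\,\mathbf 1\{y(g)\ne z(g)\}.$$
Let $\mathcal M$ be the space of shift-invariant probability measures on $A^\Gamma$. Its weak topology has a countable base and is induced by the transportation metric
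$$\bar d(\mu,\nu)=\sup\Big\{\Big|\int\varphi\,d\mu-\int\varphi\,d\nu\Big| : \varphi\text{ is 1-Lipschitz for }D\Big\}.$$

Let $V_1,V_2,\dots$ be nonempty finite sets. Write $N=|V_n|$ and $X_n=\operatorname{Hom}(\Gamma,\operatorname{Sym}(V_n))$. For $\sigma\in X_n$ and $x\in A^{V_n}$, the *empirical distribution* $P_x^\sigma\in\mathcal M$ is the law of $(x(\sigma^gv))_{g\in\Gamma}$ for a uniformly random $v\in V_n$. For open $U\subset\mathcal M$, put
$$H_U(\sigma)=\frac1N\log\#\{x\in A^{V_n}:P_x^\sigma\in U\}.$$
This takes values in $I=\{-\infty\}\cup[0,\log|A|]$. The *upper and lower sofic entropies* [B] along a sequence $\Sigma=(\sigma_n)$, with $\sigma_n\in X_n$, are
$$\overline h_\Sigma(\mu)=\inf_{U\ni\mu}\limsup_{n}H_U(\sigma_n),\qquad \underline h_\Sigma(\mu)=\inf_{U\ni\mu}\liminf_{n}H_U(\sigma_n).$$

Let $\operatorname{fix}_g(\sigma)$ be the fraction of points fixed by $\sigma^g$. The sequence $\Sigma$ is a *sofic approximation* if $\operatorname{fix}_g(\sigma_n)\to0$ for every $g\ne e$.

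A *switching* exchanges two values of the permutation assigned to one generator. The distance $d(\sigma,\tau)$ on $X_n$ is the least number of switchings that turn $\sigma$ into $\tau$, divided by $N$.

Probability measures $\mathbb P_n$ on $X_n$ form an *exponentially concentrated random sofic approximation* if the following hold.

- **(S)** For every $g\ne e$, $\operatorname{fix}_g\to0$ in probability.
- **(C)** There is $C>0$ such that, for all $n$, all $t>0$ and all 1-Lipschitz $f:X_n\to\mathbb R$,
$$\mathbb P_n\{|f-\mathbb Ef|>t\}\le2e^{-CNt^2}.$$

Shriver also requires a superexponential rate in (S), which we do not need. Condition (S) forces $N\to\infty$, because the $k!$-th power of a generator acts trivially whenever $N\le k$.

For any function $f:X_n\to[-\infty,\infty)$, let its *median* $m_n(f)$ be the least value $m$ of $f$ with $\mathbb P_n\{f\le m\}\ge\frac12$. Both $\{f\le m_n(f)\}$ and $\{f\ge m_n(f)\}$ have probability at least $\frac12$. Define
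$$h^\sharp(\mu)=\inf_{U\ni\mu}\limsup_n m_n(H_U),\qquad h^\flat(\mu)=\inf_{U\ni\mu}\liminf_n m_n(H_U).\tag{$*$}$$
Both $H_U$ and its median are nondecreasing in $U$. So all four infima above may be restricted to balls centred at $\mu$, as in [S1], or to the members of any base.

### Statement

**Theorem** (Shriver [S1, Theorem 1.1], with the functions given by medians). *Assume (S) and (C). The functions $h^\sharp,h^\flat$ are upper semicontinuous and take values in $\{-\infty\}\cup[0,\log|A|]$. There are nonempty sets $S_n\subset X_n$ with $\mathbb P_n(S_n)\to1$ such that every sequence $\Sigma=(\sigma_n)$ with $\sigma_n\in S_n$ is a sofic approximation and satisfies*
$$\overline h_\Sigma(\mu)=h^\sharp(\mu),\qquad\underline h_\Sigma(\mu)=h^\flat(\mu)\qquad\text{for all }\mu\in\mathcal M.$$

At most one pair of functions has this property, since two sequences of sets with probability tending to one intersect for all large $n$. Thus $(*)$ defines the same functions as [S1].

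### Previous results

Backhausz and Szegedy [BS, §5] showed that the set of local statistics attainable on a random regular graph is concentrated. Airey, Bowen and Lin [ABL] used concentration of random homomorphisms to study topological sofic entropy.

Backhausz, Bordenave and Szegedy [BBS] defined upper and lower entropies for random regular graphs by quantiles of the number of microstates. Formula $(*)$ is the analogue of their definition. They proved, for each fixed $\mu$, that the choice of quantile does not matter. Their proof replaces the count by a soft partition function and then recovers the count by tuning the temperature.

For uniformly random homomorphisms, Shriver [S2, Proposition 4.1] constructed typical sets for a single measure satisfying a second-moment condition. He proved the full theorem in [S1, Lemmas 2.1–2.3 and §5], and I know of no other proof of it. That proof has five stages.

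1. Invert the count to obtain the least radius $\rho_\mu(\sigma,h)$ that captures $e^{Nh}$ microstates. Show that it is Lipschitz in $\sigma$ and in $\mu$.
2. Define $h^\sharp,h^\flat$ from the zeros of the lower and upper limits of $\mathbb E\rho_\mu$, and prove semicontinuity.
3. Bound four families of bad events, each with a separate case for entropy $-\infty$. Two of the bounds hold only for infinitely many $n$.
4. For each error tolerance, choose a finite cover of $\mathcal M$ adapted to $h^\sharp$ and $h^\flat$, and diagonalize over the covers.
5. Prove four limiting inequalities, using semicontinuity to pass from the centres of the covers to arbitrary measures.

### What is new

The contribution is the proof. The surrogates in [BBS] and [S1] are introduced because $H_U$ is not Lipschitz: one switching can send it to $-\infty$. But the two sides of a median have probability at least $\frac12$ for *every* function, so a typical $\sigma$ is close to both. Moving $\sigma$ slightly costs a slight enlargement of $U$ and loses no microstates.

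This gives a pair of inequalities, (5) below, that have no error term and hold for all large $n$. They treat upper and lower entropy, and finite and infinite values, together. The sets $S_n$ come from one union bound. No surrogate, covering argument or diagonalization is needed, and semicontinuity is never used as an input.

We keep the two underlying inputs of the earlier work, namely concentration and the stability of empirical distributions under switchings. Both are derived in Step 1 in the form we need. Enlarging the two sides of a median is Lévy's classical device, usually applied to continuous functions; see [L, Chapter 1]. The proof invokes no result from the references.

## 2. Proof of the theorem

The functions in $(*)$ take values in $I$, because $I$ is closed in $[-\infty,\infty]$. The set $\{h^\sharp<c\}$ is the union of the open sets $U$ with $\limsup_n m_n(H_U)<c$, so it is open. Hence $h^\sharp$ is upper semicontinuous, and likewise $h^\flat$.

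**Step 1. Two standard estimates.** First, if $\mathbb P_n(E)\ge\frac12$, then
$$\mathbb P_n\{\sigma:d(\sigma,E)>2t\}\le4e^{-CNt^2}.\tag{1}$$
To see this, apply (C) to $f=d(\cdot,E)$. If $\mathbb Ef\le t$, then (1) follows at once. Otherwise $E\subset\{|f-\mathbb Ef|>t\}$, so $\frac12\le2e^{-CNt^2}$ and (1) is trivial.

Second, let $\operatorname{ham}$ denote the fraction of points at which two permutations differ. It is unchanged by inverting both permutations, and $\operatorname{ham}(ab,a'b')\le\operatorname{ham}(a,a')+\operatorname{ham}(b,b')$. A switching alters two values of one generator, so
$$\operatorname{ham}(\sigma^g,\tau^g)\le2|g|\,d(\sigma,\tau).\tag{2}$$
Couple $P_x^\sigma$ and $P_x^\tau$ by using the same vertex $v$. There are at most $(2r)^\ell$ elements of length $\ell$, so for every $x$,
$$\bar d(P_x^\sigma,P_x^\tau)\le\sum_g(5r^2)^{-|g|}\operatorname{ham}(\sigma^g,\tau^g)\le2d(\sigma,\tau)\sum_{\ell\ge1}\ell\,(2/5)^\ell\le3d(\sigma,\tau).\tag{3}$$

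**Step 2. The sets $S_n$.** Fix a countable base $\mathcal B$ of $\mathcal M$. List the functions $H_U$ ($U\in\mathcal B$) and $\operatorname{fix}_g$ ($g\ne e$) as $f_1,f_2,\dots$, in an order independent of $n$. Let $S_n$ consist of those $\sigma\in X_n$ that lie within distance $2N^{-1/3}$ of each of the $2N$ sets
$$\{f_j\le m_n(f_j)\},\qquad\{f_j\ge m_n(f_j)\}\qquad(1\le j\le N).$$
By (1) and a union bound,
$$\mathbb P_n(S_n)\ge1-8Ne^{-CN^{1/3}}\longrightarrow1.\tag{4}$$
Only finitely many $S_n$ can be empty; replace those by $X_n$.

**Step 3. Comparison with the medians.** Let $\sigma_n\in S_n$ for every $n$. For $g\ne e$ and large $n$, the definition of $S_n$ and (2) give
$$\operatorname{fix}_g(\sigma_n)\le m_n(\operatorname{fix}_g)+4|g|N^{-1/3}.$$
This tends to zero by (S), so $\Sigma=(\sigma_n)$ is a sofic approximation.

Now let $\mu\in W\in\mathcal B$. Choose $\delta>0$ such that the ball $B(\mu,2\delta)$ lies in $W$, and choose $U\in\mathcal B$ with $\mu\in U\subset B(\mu,\delta)$. If $d(\sigma,\tau)\le\delta/3$, then by (3), $P_x^\sigma\in U$ implies $P_x^\tau\in W$. Hence
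$$H_U(\sigma)\le H_W(\tau)\qquad\text{whenever }d(\sigma,\tau)\le\delta/3.$$
For all large $n$, the definition of $S_n$ provides $\tau,\tau'$ within $\delta/3$ of $\sigma_n$ with $H_U(\tau)\ge m_n(H_U)$ and $H_W(\tau')\le m_n(H_W)$. Since $H_U(\tau)\le H_W(\sigma_n)$ and $H_U(\sigma_n)\le H_W(\tau')$, we obtain
$$m_n(H_U)\le H_W(\sigma_n),\qquad H_U(\sigma_n)\le m_n(H_W).\tag{5}$$
Take upper limits. Since $\mu\in U$,
$$h^\sharp(\mu)\le\limsup_nH_W(\sigma_n),\qquad\overline h_\Sigma(\mu)\le\limsup_nm_n(H_W).$$
Taking the infimum over $W$ gives $h^\sharp(\mu)\le\overline h_\Sigma(\mu)\le h^\sharp(\mu)$. Lower limits in (5) give $\underline h_\Sigma(\mu)=h^\flat(\mu)$ in the same way. ∎

## 3. What else the proof gives

The following strengthenings of [S1, Theorem 1.1] are not needed above.

**All alphabets at once.** The sets $S_n$ can be chosen independently of $A$. Include in the list $f_1,f_2,\dots$ the functions $H_U$ for every alphabet $\{1,\dots,q\}$. The list is still countable, and (4) is unchanged.

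**All subsequences at once.** The inequalities (5) hold for all large $n$. So the entropies along any subsequence of $\Sigma$ are given by $(*)$, with the limits taken along that subsequence. The same sets $S_n$ serve for every subsequence.

**An almost sure version.** If $|V_n|=n$, the failure probabilities in (4) are summable. By the Borel–Cantelli lemma, under any coupling of the laws $\mathbb P_n$, the random sequence $\Sigma$ almost surely satisfies the conclusions of the theorem for all $\mu$.

**Any group, and no rate of concentration.** Let $\Gamma$ be any countable group, and fix summable weights $w_g>0$. Let $X_n$ be the space of all maps $\Gamma\to\operatorname{Sym}(V_n)$, with metric
$$d(\sigma,\tau)=\sum_gw_g\operatorname{ham}(\sigma^g,\tau^g).$$
Call the functions $\operatorname{fix}_g$ ($g\ne e$) and $\sigma\mapsto\operatorname{ham}(\sigma^{gh},\sigma^g\sigma^h)$ ($g,h\in\Gamma$) the *defects*. A sofic approximation is now a sequence along which every defect tends to zero.

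**Proposition.** *Let $\mathbb P_n$ be Borel probability measures on these spaces under which every defect tends to zero in probability. Suppose that they form a Lévy family, meaning that for every $t>0$,*
$$\alpha_n(t):=\sup_{\mathbb P_n(E)\ge1/2}\mathbb P_n\{d(\cdot,E)>t\}\longrightarrow0.$$
*Then the conclusions of the theorem hold.*

*Proof.* Use the weights $w_g$ in the definition of $D$, and let $\mathcal M$ consist of all probability measures on $A^\Gamma$. The coupling used for (3) gives $\bar d(P_x^\sigma,P_x^\tau)\le d(\sigma,\tau)$. Each defect is Lipschitz with a constant independent of $n$, because $\operatorname{ham}(\sigma^g,\tau^g)\le d(\sigma,\tau)/w_g$.

List the defects and the functions $H_U$ ($U\in\mathcal B$) as $f_1,f_2,\dots$. Each is Borel and takes finitely many values on $X_n$, so its median is defined. Let $k_n$ be the largest $k\le n$ with $\alpha_n(1/k)\le k^{-2}$. The value $k=1$ always qualifies and every fixed $k$ eventually does, so $k_n\to\infty$.

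Define $S_n$ as in Step 2, using the first $k_n$ functions and the radius $1/k_n$. Then $\mathbb P_n(S_n)\ge1-2/k_n$. On $S_n$, for large $n$, each fixed defect exceeds its median by at most a constant times $1/k_n$, so it tends to zero. The entropy comparison in Step 3, and the arguments for the range and semicontinuity, are unchanged. ∎

## References

[ABL] D. Airey, L. Bowen and Y. F. Lin, *A topological dynamical system with two different positive sofic entropies*, arXiv:1911.08272.

[B] L. Bowen, *Measure conjugacy invariants for actions of countable sofic groups*, J. Amer. Math. Soc. 23 (2010), 217–245.

[BBS] Á. Backhausz, C. Bordenave and B. Szegedy, *Typicality and entropy of processes on infinite trees*, arXiv:2102.02653.

[BS] Á. Backhausz and B. Szegedy, *On the almost eigenvectors of random regular graphs*, arXiv:1607.04785.

[L] M. Ledoux, *The Concentration of Measure Phenomenon*, Mathematical Surveys and Monographs 89, American Mathematical Society, 2001.

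[S1] C. Shriver, *Typical sofic entropy and local limits for free group shift systems*, arXiv:2308.08041.

[S2] C. Shriver, *Equilibrium and nonequilibrium Gibbs states on sofic groups*, arXiv:2305.11803.
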